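# Schur positivity of Macdonald polynomials at $t=q^k$

Claude

*Autonomous unpublished manuscript*

## 1. Results

Write $P_{\lambda/\mu}(x;q,t)=\sum_\nu C^\nu_{\lambda/\mu}(q,t)\,s_\nu(x)$. The integral form is $J_\lambda=c_\lambda P_\lambda$, where $c_\lambda=\prod_{s\in\lambda}(1-q^{a(s)}t^{l(s)+1})$. Haglund conjectured that for all $\lambda,\nu\vdash n$ and all integers $k\ge1$,
$$\frac{\langle J_\lambda(x;q,q^k),s_\nu\rangle}{(1-q)^n}\in\mathbb N[q].\tag{H}$$

**Previous results.** The case $k=1$ is classical. He [He, Theorem 1.1] proved that $C^\nu_{\lambda/\mu}(q,q^2)\ge0$ when $q$ is an odd prime power. Yoo [Y1, Y2] proved (H) for special families of pairs $(\lambda,\nu)$, including one-row and two-column $\lambda$. Bhattacharya [B] proved it when one of the Kostka numbers $K_{\lambda\nu}$, $K_{\nu'\lambda'}$ equals $1$. The recent papers [HKOY, BDHT] still state (H) as a conjecture. I know of no earlier result covering all shapes for any $k\ge3$.

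**New results.** The first theorem removes the arithmetic hypothesis from He's theorem. Values at $q=1$ are understood as limits.

**Theorem A.** For all $\lambda,\mu,\nu$ and every real $q>0$, we have $C^\nu_{\lambda/\mu}(q,q^2)\ge0$.

The second proves Haglund's conjecture for every partition, apart from polynomially many values of $k$.

**Theorem B.** There is an absolute constant $A$ such that (H) holds for all $\lambda,\nu\vdash n$ and all integers $k\ge A\lambda_1^2n^3$.

The third applies to every positive integer $k$ and has an optimal range of real exponents. Call a real $k>0$ *$m$-admissible* if $k$ is an integer or $k\ge m-1$.

**Theorem C.** Let $q>0$.

1. The polynomials $P_{(m^a)}(x;q,q^k)$, $a\ge1$, all have nonnegative Schur coefficients if and only if $k$ is $m$-admissible.
2. Let $\mu\subseteq\lambda$, $m=\lambda_1$ and $\omega=(\lambda'_1-\lambda'_m)+(\mu'_1-\mu'_m)$. If $k$ is $m$-admissible and $\nu'_i-\nu'_{i+1}\ge\omega-1$ for $1\le i<m$, then $C^\nu_{\lambda/\mu}(q,q^k)\ge0$.

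The condition on $\nu$ is empty when $\omega\le1$, for example when $\lambda=(m^a,b)$ and $\mu=\emptyset$.

I do not prove (H) in full. Theorem B is coefficientwise in $q$, whereas Theorems A and C concern values at real $q$.

## 2. Standard facts

Let $f^\nu$ be the number of standard tableaux of shape $\nu$. Partitions are ordered by dominance.

**(P1)** We have $P_{\lambda/\mu}=\sum_T\psi_T(q,t)x^T$, summed over semistandard tableaux [M, VI (7.13′)]. Each $\psi_T$ is a quotient of two products of equally many factors $1-q^at^b$ with $a,b\ge0$ and $a+b>0$. It is invariant under $(q,t)\mapsto(q^{-1},t^{-1})$. Hence $C^\nu_{\lambda/\mu}$ has the same invariance and is holomorphic for $|q|,|t|<1$. For real $k>0$, the function $\psi_T(q,q^k)$ is positive and continuous on $q>0$.

**(P2)** Let $m=\lambda_1$ and $\mathsf P_\rho=P_\rho(w_1,\dots,w_m;t,q)$. By the dual Cauchy identity [M, VI (5.4)], $C^\nu_{\lambda/\mu}(q,t)$ is the coefficient of $\mathsf P_{\lambda'}$ in $s_{\nu'}\mathsf P_{\mu'}$. In particular, $C^\nu_\lambda(q,0)$ is the Kostka–Foulkes polynomial $K_{\nu'\lambda'}(q)$. This lies in $\mathbb N[q]$ by Lascoux and Schützenberger [M, III (6.5)].

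**(P3)** For $0<q,t<1$, the $\mathsf P_\rho$ are orthogonal for the positive definite form [M, VI (9.5)]
$$(f,g)=\operatorname{CT}\big[f(w)g(w^{-1})\Delta\big],\qquad \Delta=\prod_{i\ne j}\frac{(w_i/w_j;t)_\infty}{(qw_i/w_j;t)_\infty}.$$
Here CT is the constant term on the unit torus.

**(P4)** For $\lambda,\nu\vdash n$ we have $c_\lambda C^\nu_\lambda\in\mathbb Z[q,t]$, and $|c_\lambda C^\nu_\lambda|\le 2^nf^\nu\le(2\sqrt n)^n$ when $|q|,|t|\le1$.

To see this, write $J_\lambda=\sum_\rho K_{\rho\lambda}(q,t)s_\rho[X(1-t)]$, where $K_{\rho\lambda}(q,t)\in\mathbb N[q,t]$ by [Ha] and $K_{\rho\lambda}(1,1)=f^\rho$. Also $s_\rho[X(1-t)]=\sum_i(-t)^i\operatorname{ch}(S^\rho\otimes\bigwedge^i\mathbb C^n)$. The bound follows because the regular representation tensored with $\bigwedge\mathbb C^n$ is $2^n$ copies of the regular representation.

## 3. Proof of Theorem A

We turn He's finite-field formula into a squared norm in a Hecke algebra module, which makes sense for all $q>0$. We may assume $\mu\subseteq\lambda$ and $n=|\nu|=|\lambda|-|\mu|\ge1$. Put $N=|\lambda|$.

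### 3.1. The squared norm

Let $\mathcal M_N$ have a basis $\delta_x$ indexed by the fixed-point-free involutions $x\in S_{2N}$. Put $h(x)=(\ell(w_0)-\ell(x))/2$. For a simple reflection $s$, define
$$T_s\delta_x=\begin{cases}q\,\delta_x&sxs=x,\\ \delta_{sxs}&h(sxs)>h(x),\\ (q-1)\delta_x+q\,\delta_{sxs}&h(sxs)<h(x).\end{cases}$$

Let $p$ be an odd prime power. Let $G=GL_{2N}(\mathbb F_p)$, let $B$ be its upper triangular subgroup, and let $Sp$ be the symplectic group of an antidiagonal form. At $q=p$ the formulas above give the standard action of the Hecke algebra on $\mathbb C[G/Sp]^B$ (see [LV, RV]). Here $\delta_x$ is the indicator of a $B$-orbit, whose size is proportional to $p^{h(x)}$. The orbit of the base point corresponds to $w_0$.

The Hecke relations are polynomial in $q$, so $\mathcal M_N$ is a module for every $q>0$. It is generated by $\delta_{w_0}$. Each $T_s$ is self-adjoint for the inner product in which the $\delta_x$ are orthogonal and $\|\delta_x\|^2=q^{h(x)}$.

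Let $V_\kappa$ be the unipotent representation labelled as in [He]. Its Borel-fixed space has dimension $f^\kappa$. Let $z_\kappa$ be the corresponding central idempotent of the Hecke algebra. It is rational in $q$, has no poles on $q>0$, and is fixed by $T_w\mapsto T_{w^{-1}}$ [GP]. Using the subgroup $S_n\times S_{2|\mu|}\times S_n$, define
$$\mathcal N_\nu(q)=\big\|z_{\lambda\cup\lambda}\,(z_\nu\otimes z_{\mu\cup\mu}\otimes z_\nu)\,\delta_{w_0}\big\|^2.$$
This is a rational function of $q$, nonnegative on $q>0$.

### 3.2. Comparison at prime powers

**Lemma 1.** For every odd prime power $p$, we have $\mathcal N_\nu(p)\propto f^\nu C^\nu_{\lambda/\mu}(p,p^2)$. Here $\propto$ means equality up to a nonzero factor independent of $\nu$.

*Proof.* Let $LU\supseteq B$ be the parabolic subgroup with Levi factor $L=GL_n\times GL_{2|\mu|}\times GL_n$. Write $e_X$ for averaging over a subgroup $X$. Let $v_\lambda\in V_{\lambda\cup\lambda}$ and $v_\mu\in V_{\mu\cup\mu}$ be unit vectors fixed by the respective symplectic groups. Put $d_\nu=\dim V_\nu$.

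The $L$-module $\pi_\nu=V_\nu\otimes V_{\mu\cup\mu}\otimes V_\nu$ has a unique line fixed by $L\cap Sp$. A unit vector $u_\nu$ on this line is the product of $v_\mu$ with $d_\nu^{-1/2}\,\mathrm{id}$, where the two outer factors are identified with $\operatorname{End}V_\nu$.

He's formula [He, §5.3, from Proposition 4.3, Lemma 4.4 and Theorem 4.9], combined with the adjunction [He, Proposition 3.4], states that
$$C^\nu_{\lambda/\mu}(p,p^2)\ \propto\ d_\nu\sum_{l\in L}\langle l\,e_Uv_\lambda,e_Uv_\lambda\rangle\,\overline{\langle l\,u_\nu,u_\nu\rangle}.$$
Let $y_\nu$ be the $\pi_\nu$-isotypic component of $e_Uv_\lambda$. It is fixed by $L\cap Sp$, so it is $u_\nu$ tensored with a vector of the multiplicity space. Since $\dim\pi_\nu\propto d_\nu^2$, Schur orthogonality gives
$$C^\nu_{\lambda/\mu}(p,p^2)\ \propto\ \|y_\nu\|^2/d_\nu.$$

On the other hand, $\delta_{w_0}$ is a multiple of the $B$-average of the point mass at the base point. Thus $z_{\lambda\cup\lambda}\delta_{w_0}\propto e_Bv_\lambda$, and
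$$\mathcal N_\nu(p)\ \propto\ \|e_{B\cap L}\,y_\nu\|^2=\|y_\nu\|^2\cdot\frac{f^\nu}{d_\nu}\cdot\|e_{B'}v_\mu\|^2,$$
where $B'$ is the Borel subgroup of the middle block. The factor $f^\nu/d_\nu$ arises because averaging over the two outer Borel subgroups sends $\mathrm{id}$ to an orthogonal projection of rank $f^\nu$.

Finally, $e_{B'}v_\mu\ne0$. Indeed, the generator $\delta_{w_0}$ of $\mathcal M_{|\mu|}$ must have a nonzero component in the summand $V_{\mu\cup\mu}^{B'}$. ∎

By Lemma 1, the identity
$$f^\nu C^\nu_{\lambda/\mu}(q,q^2)\sum_{\rho\vdash n}\mathcal N_\rho(q)=\mathcal N_\nu(q)\sum_{\rho\vdash n}f^\rho C^\rho_{\lambda/\mu}(q,q^2)$$
holds at infinitely many $q$, hence identically. The sum on the right is the coefficient of $x_1\cdots x_n$ in $P_{\lambda/\mu}$, which is positive by (P1). Lemma 1 then shows that $\sum_\rho\mathcal N_\rho$ is not identically zero. So $C^\nu_{\lambda/\mu}(q,q^2)\ge0$ for all but finitely many $q>0$, and continuity gives Theorem A. ∎

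## 4. Proof of Theorem B

For $n\le2$, the only nontrivial instance of (H) is the polynomial $q[k]_q[k-1]_q$, where $[L]_q=(1-q^L)/(1-q)$. So assume $n\ge3$.

Put $m=\lambda_1$, $C=C^\nu_\lambda$, and let $K=K_{\nu'\lambda'}$ be the Kostka number. If $K=0$, then $C=0$ by triangularity, so assume $K\ge1$. The symbols $\lesssim$ and $\asymp$ hide absolute constants that do not depend on $A$.

We first show that $C$ is close to $K$ for complex $q$ near $1$, and then apply a saddle-point estimate.

### 4.1. A uniform estimate near $q=1$

**Lemma 2.** There is an absolute constant $c$ with the following property. Let $n^{-2}\le\delta\le n^{-1}$ and $M=cm^2\delta^{-1}\log n$. If $|q|<1$, $|t|\le e^{-\delta}$ and $|1-q|\le1/M$, then
$$|C(q,t)-K|\le KM|1-q|.$$

*Proof.* Put
$$\Delta^+=\Delta\prod_{i<j}\frac{1-qw_i/w_j}{1-w_i/w_j}.$$
For $0<q<1$, the symmetrization of the last product is a positive constant [M, III (1.4)]. So we may use $\Delta^+$ in place of $\Delta$ in (P3).

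The function $\Delta^+$ is the product of the factors
$$\frac{1-u}{1-qu}=1-(1-q)\frac{u}{1-qu},$$
where $u$ runs over $w_j/w_i$ and $t^s(w_j/w_i)^{\pm1}$, for $i<j$ and $s\ge1$.

Give Laurent series the weighted $\ell^1$ norm with $\|w^\beta\|=\exp(-\frac{\delta}{2m}\sum_i i\beta_i)$. This norm is submultiplicative, and
$$\Sigma:=\sum_u\frac{\|u\|}{1-\|u\|}\le\sum_{i<j}\Big(\frac{2m}{\delta(j-i)}+\sum_{s\ge1}\frac{2}{e^{s\delta/2}-1}\Big)\lesssim\frac{m^2\log n}{\delta}.$$
Choose $c$ so that $M\ge16\Sigma$. Then
$$\|\Delta^+-1\|\le e^{|1-q|\Sigma}-1\le M|1-q|/8.$$

Let $\rho$ range over partitions of $n$ with at most $m$ parts. For a vector $y=(y_\rho)$, let $f_y=\sum_\rho y_\rho m_\rho(w)$. Let $(Gy)_\rho$ be the average of the coefficients $[w^\gamma](f_y\Delta^+)$ over the rearrangements $\gamma$ of $\rho$. Only monomials $w^\beta$ of $\Delta^+$ with $|\sum_i i\beta_i|\le nm$ contribute, and these have norm at least $e^{-1/2}$. Hence the operator norm for $\ell^\infty$ satisfies
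$$\|G-1\|\le\eta:=M|1-q|/4\le1/4.$$

Now take $y_\rho=K_{\nu'\rho}$ for $\rho\ge\lambda'$, and $y_\rho=0$ otherwise. Kostka numbers decrease as the weight increases in dominance order, so $\|y\|_\infty=y_{\lambda'}=K$. By (P2) and triangularity, $C$ is the coefficient of $\mathsf P_{\lambda'}$ in $f_y$.

Let $I=\{\rho:\rho\le\lambda'\}$. For real $0<q,t<1$, project $f_y$ orthogonally onto the span of the $m_\rho$ with $\rho\in I$. This shows that $C=x_{\lambda'}$, where $x$ is supported on $I$ and
$$(Gx)|_I=(Gy)|_I.$$
The entries of $G$ are holomorphic for $|q|,|t|<1$. By Cramer's rule and analytic continuation, this description of $C$ holds wherever the $I\times I$ block of $G$ is invertible. In particular it holds under our hypotheses.

The equation gives $\|x-y|_I\|_\infty\le\eta(\|x\|_\infty+K)$. Therefore $\|x\|_\infty\le3K$ and $|C-K|\le4\eta K$. ∎

### 4.2. The extreme coefficients

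Let $k\ge Am^2n^3$ with $A\ge2$. List the numbers $a(s)+k(l(s)+1)$, $s\in\lambda$, as $L_1\ge\dots\ge L_n$. Then $k\le L_i\le kn$. Also $L_1\le k(\lambda'_1+1)$ and $L_3\ge k\max(1,\lambda'_1-2)$, so $L_1\le4L_3$.

The expression in (H) is
$$H(q)=g(q)\,C(q,q^k),\qquad g(q)=\prod_i[L_i]_q=\sum_{d=0}^Dg_dq^d,\qquad D\le kn^2.$$
By (P1) and (P4), $H=\sum_d H_dq^d$ lies in $\mathbb Z[q]$ and satisfies $H_d=H_{D-d}$. By (P2),
$$H(q)\equiv K_{\nu'\lambda'}(q)/(1-q)^n\pmod{q^k}.$$
So $H_d\ge0$ for $d<k$. It remains to treat $k\le d\le D/2$. Fix such a $d$.

### 4.3. The saddle point

The sequence $(g_j)$ is symmetric and log-concave, being a convolution of such sequences. Thus $r_0=g_{d-1}/g_d\le1$, and $g_jr_0^j$ is largest at $j=d$. Since $g_j=\binom{n+j-1}{n-1}$ for $j<k$, log-concavity also gives
$$r_0\ge\frac{g_{k-2}}{g_{k-1}}=\frac{k-1}{n+k-2}\ge e^{-n/k}.$$
Define $r$ and $\sigma$ by $r=r_0e^{-1/(kn^2)}=e^{-\sigma/k}$. Then $n^{-2}\le\sigma\le2n$, and $g_jr^j\le e\,g_dr^d$ for every $j$.

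Put $b_i=[L_i]_r\asymp\min(L_i,k/\sigma)$. Then $g(r)=\prod_i b_i$, $b_1\ge\dots\ge b_n$, and $b_1\le4b_3$.

The numbers $g_jr^j/g(r)$ form the law of a sum of $n$ independent truncated geometric variables. The $i$-th of these has variance $\lesssim b_i^2$. By Chebyshev's inequality, some value of the sum has probability $\gtrsim1/(\sqrt n\,b_1)$. Hence
$$g_dr^d\gtrsim\frac{g(r)}{\sqrt n\,b_1}.\tag{1}$$

Use Lemma 2 with $\delta=\min(\sigma,1/n)$, noting that $|q^k|\le e^{-\delta}$ when $|q|=r$. We have $b_n\gtrsim k/\max(1,\sigma)\gtrsim k/(n^2\delta)$, so
$$\varepsilon:=\frac{\sqrt n\,M}{b_n}\lesssim\frac{m^2n^{5/2}\log n}{k}\lesssim\frac1A,\qquad nM\lesssim n^6.\tag{2}$$

On the whole circle $|q|=r$ we have
$$|H(q)-Kg(q)|\le KM\,|1-q|\,|g(q)|+(2\sqrt n\,M)^n.$$
Where $|1-q|\le1/M$, this is Lemma 2. Elsewhere the first term bounds $K|g|$, and the second bounds $|H|$ by (P4).

On this circle, $|(1-q)[L_1]_q|\le2$ and $|[L_i]_q|\le b_i$. The mean of $|[L_2]_q[L_3]_q|$ is at most $\sqrt{b_2b_3}$, by Cauchy–Schwarz and Parseval. So the mean of $|1-q|\,|g(q)|$ is at most
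$$\frac{2g(r)}{b_1\sqrt{b_2b_3}}\le\frac{8g(r)}{b_1^2}.$$
Cauchy's formula, (1) and $K\ge1$ now give
$$\frac{|H_d-Kg_d|}{Kg_d}\lesssim\frac{\sqrt n\,M}{b_1}+\frac{\sqrt n\,(2\sqrt n\,M)^n}{b_2\cdots b_n}\le\varepsilon+2nM(2\varepsilon)^{n-1}.$$
By (2), the right side tends to $0$ as $A\to\infty$, uniformly in $n\ge3$. So for a large absolute constant $A$ we get $H_d>0$. This proves Theorem B. ∎

## 5. Proof of Theorem C

**Necessity.** The polynomial $P_{(m)}$ is a positive multiple of $h_m[X\frac{1-t}{1-q}]$. By the Cauchy identity and the hook-content formula, $C^\nu_{(m)}(q,q^k)$ therefore has the sign of $\prod_{(i,j)\in\nu}(k+j-i)$. If $j-1<k<j\le m-1$, this is negative for $\nu=(m-j,1^j)$.

For the remaining statements we may assume $m\ge2$ and, by (P1), $0<q<1$. We write $P_{(m^a)}$ as the trace of an operator, and then show that this operator has nonnegative eigenvalues when $t=q^k$.

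### 5.1. R-matrices

Let $v=\sqrt t$ and $N>am$. Let $\Lambda$ have an orthonormal basis $e_S$ indexed by the $a$-subsets of $\mathbb Z/N=\{1,\dots,N\}$. For $i\in\mathbb Z/N$, define three operators:

- $E_i$ replaces $i+1$ by $i$ in $S$ when this is possible, and gives $0$ otherwise.
- $F_i$ is the transpose of $E_i$.
- $K_ie_S=v^{[i\in S]-[i+1\in S]}e_S$.

Replacing $E_N,F_N$ by $zE_N,z^{-1}F_N$ gives the fundamental $U_v(\widehat{\mathfrak{sl}}_N)$-module $\Lambda(z)$. We use the coproduct $E\mapsto E\otimes1+K\otimes E$, $F\mapsto F\otimes K^{-1}+1\otimes F$.

Let $R(z_1/z_2):\Lambda(z_1)\otimes\Lambda(z_2)\to\Lambda(z_2)\otimes\Lambda(z_1)$ be the intertwiner fixing the vectors $e_S\otimes e_S$. It is unique for generic parameters. We use three known facts.

**(R1)** [DO] The operator $R$ satisfies the Yang–Baxter equation. On the $U_v(\mathfrak{gl}_N)$-component of $\Lambda\otimes\Lambda$ with highest weight $(2^{a-i},1^{2i})$, the operator $R(z)$ is the scalar
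$$\prod_{j=1}^i\frac{z-t^j}{1-zt^j}.$$
In particular $R(z)R(1/z)=1$. These components are orthogonal, because $E_i^{\mathsf T}=vK_iF_i$ on $\Lambda\otimes\Lambda$ for $i<N$. So $R(z)$ is a real symmetric matrix for real $z$.

**(R2)** (Fusion [KMN].) The product of R-matrices that reverses $\Lambda(zt^{d-1})\otimes\dots\otimes\Lambda(z)$ has as its image the Kirillov–Reshetikhin module $W(z)$. This is an evaluation module. Its underlying space $W\subseteq\Lambda^{\otimes d}$ is the irreducible $U_v(\mathfrak{gl}_N)$-component of highest weight $(d^a)$.

**(R3)** [MTZ, Theorem 2.2; see also LNT] The module $W(z)\otimes W(z)$ is irreducible.

Let $R_l$ act on the factors $l,l+1$ of $\Lambda^{\otimes m}$, and put
$$\Gamma_j=R_{j-1}(q^{j-1})\cdots R_2(q^2)R_1(q),\qquad B_j=\Gamma_2\Gamma_3\cdots\Gamma_j,\qquad B_1=1.$$
Let $x$ act on each tensor factor by $e_S\mapsto x^Se_S$, where $x^S=\prod_{i\in S}x_i$.

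### 5.2. A trace formula

The next lemma is an R-matrix form of the formulas of [CGW, CMW], and we prove it by their method.

**Lemma 3.** $P_{(m^a)}(x_1,\dots,x_N;q,t)=\operatorname{Tr}(x\,\Gamma_m)$.

*Proof.* Both sides are rational, so we may take $q,t$ generic. Let $D_z(S,S')$ be the diagonal entry of $R(z)$ at $e_S\otimes e_{S'}$. Only $R_l$ can change the total weight of the first $l$ factors, so a diagonal entry of $\Gamma_m$ is a product of diagonal entries of the $R_l$. Thus $\operatorname{Tr}(x\Gamma_m)=\sum_Sf_S$, where
$$f_S=\sum_{S_1,\dots,S_m:\ S_m=S}\ \prod_{l=1}^mx^{S_l}\prod_{l=1}^{m-1}D_{q^l}(S_l,S_{l+1}).$$

*Exchange relations.* Fix $i<N$ and restrict to the $i$-th copy of $U_v(\mathfrak{sl}_2)$. For any weight-preserving endomorphism $\Phi$ of a module, $\operatorname{Tr}(x\Phi)$ is symmetric in $x_i,x_{i+1}$. Compress $\Gamma_m$ to a one- or two-dimensional summand of the last factor. This shows that $f_S$ is symmetric if $s_iS=S$. It also shows that $f_S+f_{S'}$ is symmetric if $i\in S$, $i+1\notin S$ and $S'=s_iS$.

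In the second case, let $\Phi_S,\Phi_{S'}$ be the two diagonal blocks of the compression. The partial quantum trace $\Phi_S+t\Phi_{S'}$ is a module endomorphism of $\Lambda^{\otimes(m-1)}$. Hence $x_{i+1}f_S+t\,x_if_{S'}$ is symmetric too.

Put
$$T_i=t^{-1}-\frac{t^{-1}x_i-x_{i+1}}{x_i-x_{i+1}}(1-s_i).$$
For any $f$, the polynomial $f'=T_if$ is the only one making both $f+f'$ and $x_{i+1}f+tx_if'$ symmetric. So $T_if_S=t^{-1}f_S$ in the first case, and $T_if_S=f_{S'}$ in the second.

*Cyclic relation.* Write $\epsilon(S)=[N\in S]$. The map $e_S\mapsto z^{-\epsilon(S)}e_{S+1}$ on $\Lambda(z)$ conjugates the generators of index $i$ into those of index $i+1$. Uniqueness of $R$ gives
$$D_z(S+1,S'+1)=z^{\epsilon(S)-\epsilon(S')}D_z(S,S').$$
We have $\sum_{l<m}l\,(\epsilon(S_l)-\epsilon(S_{l+1}))=\sum_{l\le m}\epsilon(S_l)-m\,\epsilon(S_m)$. Therefore
$$f_{S+1}(q^{-1}x_N,x_1,\dots,x_{N-1})=q^{-m\epsilon(S)}f_S(x).$$

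These are the defining relations of a qKZ family of shape $(m^a)$ with parameters $(q^{-1},t^{-1})$. The sum of such a family is a multiple of $P_{(m^a)}(x;q^{-1},t^{-1})$ [CMW, §1.4], which equals $P_{(m^a)}(x;q,t)$. The coefficient of $(x_1\cdots x_a)^m$ in the trace is $1$, so the multiple is $1$. ∎

### 5.3. A positive form

The next proof follows the classical construction of complementary series from Speh representations (see [T]).

**Lemma 4.** If $t=q^k$ and $k$ is $m$-admissible, then $B_m$ is symmetric and positive semidefinite.

*Proof.* Let $\zeta$ be a sequence of distinct reals and $\eta$ a rearrangement of it. Let $R(\zeta\to\eta)$ be the product of R-matrices, along a reduced word, from $\bigotimes_l\Lambda(t^{\zeta_l})$ to $\bigotimes_l\Lambda(t^{\eta_l})$. By (R1):

- It is defined if no interchanged pair $i<j$ has $\zeta_i-\zeta_j\in\mathbb Z_{<0}$.
- It is invertible if no interchanged pair has an integer difference.
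- $R(\eta\to\xi)R(\zeta\to\eta)=R(\zeta\to\xi)$ whenever all three are defined.
- $R(\zeta\to\eta)^{\mathsf T}=R(-\eta\to-\zeta)$.

Take $\zeta_l=(\frac{m+1}2-l)/k$. Then $B_m=R(\zeta\to-\zeta)$, which is symmetric.

Split the entries of $\zeta$ into classes modulo $\mathbb Z$. By admissibility, each class is a string $(c+\frac{d-1}2,\dots,c-\frac{d-1}2)$ with step $1$, and strings of equal length have centres at distance less than $1$. Negation permutes the strings of each length.

Form $\eta$ by concatenating the strings, grouped by length, with decreasing centres inside each group. Then
$$B_m=X^{\mathsf T}R(\eta\to-\eta)X,\qquad X=R(\zeta\to\eta).$$
The operator $R(\eta\to-\eta)$ is a tensor product over the groups. So it suffices to treat a single group, consisting of $p$ strings of length $d$ with centres $c_1>\dots>c_p$. Here $c_i=-c_{p+1-i}$ and $c_1-c_p<1$.

For $0<\tau\le1$, let $\eta^\tau$ be obtained by replacing each centre $c_i$ by $\tau c_i$. The symmetric operator $R(\eta^\tau\to-\eta^\tau)$ factors as $Y(\tau)\,\Pi^{\otimes p}$. Here $\Pi$ reverses one string and $Y(\tau)$ reverses the order of the strings.

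The operator $\Pi$ is symmetric, commutes with $U_v(\mathfrak{gl}_N)$, and fixes the highest weight vector. By (R2) it is the orthogonal projection onto $W$. The operator $Y(\tau)$ is invertible, because $0<\tau(c_i-c_j)<1$ for $i<j$. By the Yang–Baxter equation, it preserves $W^{\otimes p}$ and acts there as a product of intertwiners $W(z_1)\otimes W(z_2)\to W(z_2)\otimes W(z_1)$.

Each of these intertwiners is rational in $z_1/z_2$. Its leading Laurent coefficient at $z_1=z_2$ is a nonzero scalar, by (R3) and Schur's lemma. Since the intertwiner fixes the highest weight vector, it is regular at $z_1=z_2$ and equals the identity there.

So $Y(\tau)$ restricted to $W^{\otimes p}$ is a continuous family of invertible symmetric operators that tends to the identity as $\tau\to0$. It is therefore positive definite at $\tau=1$. ∎

### 5.4. Proof of part (1)

An $m$-admissible $k$ is also $(m-1)$-admissible. So $B_m$ and $B_{m-1}$ are both positive semidefinite, and
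$$B_m=B_{m-1}\Gamma_m=\Gamma_m^{\mathsf T}B_{m-1}.$$
It follows that $Z=\ker B_{m-1}$ lies in $\ker B_m$ and is stable under $\Gamma_m$. On $\Lambda^{\otimes m}/Z$, with the inner product given by $B_{m-1}$, the operator $\Gamma_m$ is self-adjoint and positive semidefinite.

To handle $Z$, we claim that for $1\le j\le m-1$,
$$\Gamma_m^{\,j}=X_j\,\Gamma_{m-j+1}\cdots\Gamma_m,$$
where $X_j$ involves only the $R_l$ with $l\ge m-j+1$. For $j=1$ take $X_1=1$. For the inductive step, write $\Gamma_m=R_{m-1}(q^{m-1})\cdots R_{m-j}(q^{m-j})\,\Gamma_{m-j}$ and note that $\Gamma_{m-j}$ commutes with $X_j$.

Thus $\Gamma_m^{m-1}=X_{m-1}B_m$, so $\Gamma_m$ is nilpotent on $Z$. All eigenvalues of $\Gamma_m$ are therefore nonnegative. By Lemma 3, $C^\nu_{(m^a)}(q,q^k)$ is the trace of $\Gamma_m$ on the multiplicity space of highest weight $\nu$. Hence it is nonnegative. ∎

### 5.5. Proof of part (2)

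Work in the $m$ variables of (P2) and (P3). If $\nu_1>m$, the coefficient is zero, so assume $\nu_1\le m$. For $\gamma\in\mathbb Z^m$, define $s_\gamma$ by Weyl's character formula.

Suppose $\gamma$ is weakly decreasing with sum zero, and let $a$ be large. Since $\mathsf P_{(a^m)}=(w_1\cdots w_m)^a$, part (1) gives
$$(s_\gamma,1)=(s_{\gamma+(a^m)},\mathsf P_{(a^m)})=C^{(\gamma+(a^m))'}_{(m^a)}(q,q^k)\cdot(1,1)\ge0.\tag{3}$$

Write $\mathsf P_{\mu'}(w)\,\mathsf P_{\lambda'}(w^{-1})=\sum_\beta u_\beta w^\beta$. By (P1), every $u_\beta\ge0$. By triangularity, $u_\beta\ne0$ implies $|\beta_i-\beta_{i+1}|\le\omega$. This Laurent polynomial is symmetric, so (P2), (P3) and Weyl's formula give
$$C^\nu_{\lambda/\mu}(q,q^k)\,(\mathsf P_{\lambda'},\mathsf P_{\lambda'})=\sum_\beta u_\beta\,(s_{\nu'+\beta},1).$$
By hypothesis, the consecutive differences of $\nu'+\beta$ are at least $-1$. So either $s_{\nu'+\beta}=0$ or $\nu'+\beta$ is weakly decreasing. In the second case $(s_{\nu'+\beta},1)$ vanishes unless $\nu'+\beta$ has sum zero, and then it is nonnegative by (3). This proves Theorem C. ∎
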